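\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\DeclareMathOperator{\unvd}{unvd}
\newenvironment{subproof}{\par\noindent{\it Subproof}.\ }{\hfill$\lozenge$\par\medskip}

\title{On the unavoidability of oriented trees of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a digraph {\it $m$-unavoidable} when every tournament on $m$ vertices contains it. Sumner conjectured that all oriented trees of order $n$ are $(2n-2)$-unavoidable. This is known for very large $n$, while the best explicit bound valid for all $n$ has been $\lceil (18n-23)/7\rceil$. We first prove the conjecture for every tree whose vertices of degree at least $3$ lie on a path, and hence for all caterpillars. We then show that every oriented tree of order $n$ is $\lfloor \frac73 n\rfloor$-unavoidable. Finally, we show that every oriented tree of order $n$ with $k$ leaves is $\lfloor 2n+\sqrt{32k}+38\rfloor$-unavoidable. This explicit bound holds for all $n$ and has the optimal leading term.
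\end{abstract}

\section{Introduction}

Orienting the edges of a complete graph gives a {\bf tournament}, and orienting those of a tree gives an {\bf oriented tree}. A digraph $D$ is {\bf $m$-unavoidable} when all tournaments on $m$ vertices have $D$ as a subdigraph. The least such $m$ is its {\bf unavoidability} $\unvd(D)$.

For oriented paths, this parameter is known exactly. After work of Thomason~\cite{Tho86} and others, Havet and Thomass\'e~\cite{HTpaths} proved that it equals the order of the path, with three exceptions. For trees, the central question is due to Sumner (see~\cite{RW}).

\begin{conjecture}\label{conj:sumner}
If $A$ is an oriented tree of order $n\geq 2$, then $\unvd(A)\leq 2n-2$.
\end{conjecture}

The value $2n-2$ cannot be lowered, because a regular tournament on $2n-3$ vertices has no vertex of out-degree $n-1$. H\"aggkvist and Thomason~\cite{HaTh91} showed that $\unvd(A)=O(n)$. The constant was reduced by Havet~\cite{Hav02}, then to $7/2$ by Havet and Thomass\'e~\cite{HTmedian}, to $3$ by El Sahili~\cite{ElS}, and to $21/8$ by Dross and Havet~\cite{DH}. The current record is due to Ai and Lian~\cite{AL}, who proved that
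\begin{equation}\label{eq:AL}
\unvd(A)\leq \left\lceil \frac{18n-23}{7}\right\rceil \qquad\text{for all } n\geq 2 .
\end{equation}
K\"uhn, Mycroft and Osthus~\cite{KMOa,KMOb} proved Conjecture~\ref{conj:sumner} for all sufficiently large $n$. Their argument uses the Regularity Lemma and does not come with an explicit threshold.

The conjecture is known at every order for some classes of trees. Among them are arborescences~\cite{HTmedian}, trees with at most four leaves~\cite{CH}, and trees with at most $n/3$ leaves~\cite{DH}. Antidirected trees were recently added to the list by Riordan and Scott~\cite{RS} and, independently, by Santos, Stein and Williams (see~\cite{FLC}).

Another line of work takes the number $k$ of leaves into account. Havet and Thomass\'e (see~\cite{Hav03}) conjectured that $\unvd(A)\leq n+k-1$. Dross and Havet~\cite{DH} obtained $n+O(k^2)$. Benford and Montgomery improved this to $n+Ck$ with $C<500$~\cite{BMfew}, and obtained $(1+o(1))n+k$ as $n\to\infty$~\cite{BMmany}.

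\subsection{Our results}

If $H$ is a subtree of $A$, we call the components of $A-H$ the {\bf limbs} of $H$. The {\bf weight} of a limb is the number of leaves of $A$ that it contains. After preparing the ground in Section~\ref{sec:ext}, we prove the following in Section~\ref{sec:skeleton}.

\begin{theorem}\label{thm:skeleton}
Let $A$ be an oriented tree of order $n\geq 2$ and let $j\geq 0$ be an integer. Suppose that $A$ has a subtree $H$ that is $(|H|+j)$-unavoidable and whose limbs all have weight at most $j+1$. Then $\unvd(A)\leq 2n-2+2j$.
\end{theorem}

The case $j=0$ settles Conjecture~\ref{conj:sumner} for a class that includes all caterpillars, all spiders and all trees with at most five leaves, whatever their orientation.

\begin{theorem}\label{thm:path}
Let $A$ be an oriented tree of order $n\geq 2$ whose vertices of degree at least $3$ all lie on one path of the underlying tree. Then $\unvd(A)\leq 2n-2$.
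\end{theorem}

Larger values of $j$ lower the constant $18/7$ of~\eqref{eq:AL}.

\begin{theorem}\label{thm:73}
Every oriented tree $A$ of order $n\geq 2$ satisfies $\unvd(A)\leq \frac73 n$.
\end{theorem}

In Section~\ref{sec:all}, we bring the constant down to $2$ at the price of an explicit error term. This is the main result of the paper.

\begin{theorem}\label{thm:main}
Every oriented tree $A$ of order $n\geq 2$ with $k$ leaves satisfies
$$\unvd(A)\leq 2n+\sqrt{32k}+38 .$$
In particular, $\unvd(A)\leq 2n+6\sqrt n+38$.
\end{theorem}

Together, our bounds are strictly smaller than~\eqref{eq:AL} for every $n\geq 3$. They fall short of Conjecture~\ref{conj:sumner} itself, and for sufficiently large $n$ the theorem of~\cite{KMOb} remains stronger.

All the proofs start in the same way. In a tournament of order at least $2n-2$, every vertex has out-degree or in-degree at least $n-1$, so it can run short of neighbours in only one direction. We split the tournament into two parts accordingly and order, or sample, each part separately. This removes the competition between in-leaves and out-leaves that limits the embeddings in~\cite{DH,AL}, which use a single ordering.

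\section{Definitions and preliminaries}

We write $u\to v$, and say that $u$ {\bf dominates} $v$, if $uv$ is an arc. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. The order of a digraph $D$ is $|D|$, and $D\langle X\rangle$ is the subdigraph induced by $X$. The {\bf dual} of a statement is obtained by reversing all arcs.

As in~\cite{DH}, the vertices of a tree are called {\bf nodes}. Subtrees are non-empty and connected. A {\bf leaf} is a node of degree at most $1$, and a {\bf branch-node} is a node of degree at least $3$. In a rooted tree, the {\bf father} of a non-root node is its neighbour on the path to the root, and the node is a {\bf son} of its father. We denote by $\ell(R)$ the number of nodes without sons in a rooted tree $R$. An {\bf out-arborescence} is a rooted tree in which every father dominates its sons, and an {\bf in-arborescence} is the dual notion.

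We shall use two known theorems.

\begin{theorem}[Havet and Thomass\'e~\cite{HTpaths}; Ceroi and Havet~\cite{CH}]\label{thm:few}\
\begin{enumerate}
\item[\rm (i)] Every oriented path of order $n\notin\{3,5,7\}$ is $n$-unavoidable.
\item[\rm (ii)] Every oriented tree of order $n$ with at most three leaves is $(n+2)$-unavoidable.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dross and Havet {\cite[Theorems 12 and 4]{DH}}]\label{thm:DH}\
\begin{enumerate}
\item[\rm (i)] Every out- or in-arborescence $R$ is $(|R|+\ell(R)-1)$-unavoidable.
\item[\rm (ii)] Every oriented tree of order $n$ with $k$ leaves is $\lceil \frac32(n+k)-2\rceil$-unavoidable.
\end{enumerate}
\end{theorem}

Both parts of Theorem~\ref{thm:DH} hold trivially for a one-node tree.

\medskip

Let $H$ be a subtree of an oriented tree $A$ and let $K$ be a limb of $H$. Exactly one arc joins $K$ to $H$. Its end in $H$ is the {\bf foot} of $K$, and we root $K$ at its other end. The weight of $K$ is then $\ell(K)$. We say that $K$ is an {\bf out-limb} if its foot dominates its root, and an {\bf in-limb} otherwise.

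Let $K^+$ be the out-arborescence formed by the nodes of $K$ that can be reached from the root by a directed path. Dually, let $K^-$ be the in-arborescence formed by the nodes of $K$ from which the root can be reached. Both contain the root, and they have no other node in common. The following observation will be used several times.
\begin{itemize}
\item[$(\ast)$] Every arc between $K^+$ and $K-K^+$ has its head in $K^+$. Every arc between $K^-$ and $K-K^-$ has its tail in $K^-$.
\end{itemize}

\begin{lemma}\label{lem:count}
Every limb $K$ satisfies $\ell(K^+)\leq \ell(K)$, $\ell(K^-)\leq\ell(K)$ and
$$\big(|K^+|+\ell(K^+)-1\big)+\big(|K^-|+\ell(K^-)-1\big)\leq |K|+\ell(K).$$
\end{lemma}

\begin{proof}
Let $R$ be a subtree of $K$ containing the root. The nodes without sons in $R$ have pairwise disjoint sets of descendants in $K$, where a node counts as its own descendant. Each of these sets contains a node without sons in $K$. So $\ell(R)\leq \ell(K)$, which gives the first two inequalities.

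If one of $K^+$ and $K^-$ consists of the root alone, it follows that $\ell(K^+)+\ell(K^-)\leq \ell(K)+1$. Otherwise $\ell(K^+)+\ell(K^-)=\ell(K^+\cup K^-)\leq \ell(K)$. Since $|K^+|+|K^-|\leq |K|+1$, the third inequality holds in both cases.
\end{proof}

The subtree provided by the next lemma is a variant of the core tree of~\cite{KMOa}, in which leaves are counted instead of nodes.

\begin{lemma}\label{lem:core}
Let $A$ be an oriented tree of order $n\geq 3$ with $k$ leaves, and let $t\geq 1$ be an integer. Then $A$ has a subtree $H$ with at most $n-k$ nodes and at most $\max\{1,\frac{k}{t+1}\}$ leaves, all of whose limbs have weight at most $t$.
\end{lemma}

\begin{proof}
The subtree $A$ has no limb, so we may choose a smallest subtree $H$ whose limbs all have weight at most $t$. If $|H|=1$, we are done, since $k\leq n-1$.

Assume that $|H|\geq 2$. For a leaf $y$ of $H$, let $K_y$ be the limb of $H-y$ that contains $y$. It consists of $y$ and the limbs of $H$ with foot $y$. All other limbs of $H-y$ are limbs of $H$, so by minimality $K_y$ has weight at least $t+1$. The trees $K_y$ are pairwise disjoint, so $H$ has at most $k/(t+1)$ leaves. If $H$ contained a leaf $y$ of $A$, then $y$ would be a leaf of $H$ and $K_y$ would have weight $1\leq t$, a contradiction. Hence $|H|\leq n-k$.
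\end{proof}

A {\bf median order} of a tournament is an ordering $(v_1,\dots,v_q)$ of its vertices that maximises the number of arcs $v_iv_{i'}$ with $i<i'$. It has the following property.
\begin{itemize}
\item[(M)] For all $i<i'$, the vertex $v_i$ dominates at least half of $v_{i+1},\dots,v_{i'}$.
\end{itemize}
Indeed, otherwise moving $v_i$ just after $v_{i'}$ would give a better ordering.

The last lemma of this section uses the greedy embedding of Havet and Thomass\'e~\cite{HTmedian}. The count along a chain of ancestors also appears in~\cite{AL}.

\begin{lemma}\label{lem:greedy}
Let $a\geq 0$ be an integer and let $T$ be a tournament of order $q\geq 1$. There is a set $W$ of at least $\lfloor q/2\rfloor+1-a$ vertices with the following property. If $F$ is a disjoint union of out-arborescences with at most $a$ non-root nodes in total, then every injection of the roots of $F$ into $W$ extends to an embedding of $F$ in $T$ that maps no other node into $W$.
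\end{lemma}

\begin{proof}
Set $h=\lfloor q/2\rfloor+1-a$, and note that $h\leq q$. If $h\leq 0$, take $W=\emptyset$. Otherwise, let $(v_1,\dots,v_q)$ be a median order of $T$ and let $W=\{v_1,\dots,v_h\}$.

Call a vertex {\bf taken} if it is in $W$ or is the image of a node. We embed the non-root nodes one at a time, each after its father. If the father is mapped to $v_i$, the node is mapped to the first out-neighbour of $v_i$ in $(v_{i+1},\dots,v_q)$ that is not taken.

Suppose that this is impossible for some node. Let $v_{i_0},v_{i_1},\dots,v_{i_r}$ be the images of the nodes on the path from its root to its father. Then $1\leq i_0\leq h$ and $i_0<i_1<\dots<i_r$. Put $i_{r+1}=q$. For $0\leq s\leq r$, all out-neighbours of $v_{i_s}$ among $v_{i_s+1},\dots,v_{i_{s+1}}$ are taken. This follows from the greedy choice when $s<r$, and from the failure when $s=r$.

By (M), at least $(q-i_0)/2$ of the vertices $v_{i_0+1},\dots,v_q$ are therefore taken. Of these, $h-i_0$ are in $W$ and at most $a-1$ are outside $W$. Hence
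$$q\leq 2h+2a-2-i_0=2\lfloor q/2\rfloor-i_0<q,$$
a contradiction.
\end{proof}

\section{Extending an embedding to the limbs}\label{sec:ext}

Throughout this section, $A$ is an oriented tree of order $n$, $j\geq 0$ is an integer, and $T$ is a tournament of order at least $2n-2+2j$. We partition its vertex set into
\begin{equation}\label{eq:split}
V^+=\{v\in V(T)\mid d^+(v)\geq n-1+j\}\qquad\text{and}\qquad V^-=V(T)\setminus V^+ .
\end{equation}
Every $v\in V^-$ satisfies $d^-(v)\geq (|T|-1)-(n-2+j)\geq n-1+j$.

An embedding of a subtree $S$ of $A$ in $T$ is {\bf safe} if
\begin{itemize}
\item every limb of $S$ has weight at most $j+1$;
\item the foot of every out-limb of $S$ is mapped into $V^+$;
\item the foot of every in-limb of $S$ is mapped into $V^-$.
\end{itemize}

Dross and Havet~\cite[Section 4]{DH} embed an arborescence inside the neighbourhood of the image of its father. We do the same, but we let the tournament decide which of two arborescences is embedded.

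\begin{lemma}\label{lem:safe}
Every safe embedding of a subtree of $A$ extends to an embedding of $A$ in $T$.
\end{lemma}

\begin{proof}
Let $\phi$ be a safe embedding of a subtree $S\neq A$. It suffices to extend $\phi$ to a safe embedding of a larger subtree.

Let $K$ be a limb of $S$ and let $v$ be the image of its foot. Set $D=N^+(v)\setminus\phi(V(S))$ if $K$ is an out-limb, and $D=N^-(v)\setminus\phi(V(S))$ otherwise. Since $\phi$ is safe,
$$|D|\geq (n-1+j)-(|S|-1)\geq |K|+j\geq |K|+\ell(K)-1 .$$
By Lemma~\ref{lem:count}, it follows that
$$|D\cap V^-|\geq |K^+|+\ell(K^+)-1\qquad\text{or}\qquad |D\cap V^+|\geq |K^-|+\ell(K^-)-1,$$
since otherwise $|D|\leq |K|+\ell(K)-2$.

In the first case, embed $K^+$ in $T\langle D\cap V^-\rangle$ by Theorem~\ref{thm:DH}(i). The root of $K$ is mapped into $D$, so the arc joining it to the foot is preserved. We thus obtain an embedding of the subtree induced by $V(S)\cup V(K^+)$. The limbs of this subtree are the limbs of $S$ other than $K$, together with the components of $K-K^+$. The latter have weight at most $\ell(K)$. By $(\ast)$, they are in-limbs, and their feet are mapped into $V^-$. So the new embedding is safe.

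In the second case, embed $K^-$ in $T\langle D\cap V^+\rangle$. The components of $K-K^-$ are out-limbs whose feet are mapped into $V^+$, and the new embedding is again safe.
\end{proof}

Let $\phi$ be an arbitrary embedding of a subtree $H$ in $T$. A limb of $H$ is {\bf exposed} if it is an out-limb whose foot is mapped into $V^-$, or an in-limb whose foot is mapped into $V^+$.

\begin{corollary}\label{cor:exposed}
Let $\phi$ be an embedding in $T$ of a subtree $H$ whose limbs all have weight at most $j+1$. Suppose that $\phi$ can be extended by embedding $K^+$ into $V^-$ for every exposed out-limb $K$, and $K^-$ into $V^+$ for every exposed in-limb $K$. Then $T$ contains $A$.
\end{corollary}

\begin{proof}
The limbs of the enlarged subtree are of three kinds: the limbs of $H$ that are not exposed, the components of $K-K^+$ for the exposed out-limbs $K$, and the components of $K-K^-$ for the exposed in-limbs $K$. By $(\ast)$, the extension is safe, so Lemma~\ref{lem:safe} applies.
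\end{proof}

To measure the room that these arborescences may need, we set
$$a(H)=\sum_{K \text{ out-limb of } H}|K^+| \qquad\text{and}\qquad b(H)=\sum_{K\text{ in-limb of } H}|K^-| .$$
The limbs are pairwise disjoint, so
\begin{equation}\label{eq:ab}
a(H)+b(H)\leq n-|H| .
\end{equation}

\section{Unavoidability of trees with a suitable subtree}\label{sec:skeleton}

We now prove Theorem~\ref{thm:skeleton}, and then deduce Theorems~\ref{thm:path} and~\ref{thm:73} from it.

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Let $T$ be a tournament of order $2n-2+2j$, partitioned as in~\eqref{eq:split}. Write $p=|V^+|$, $q=|V^-|$, $a=a(H)$ and $b=b(H)$.

Let $W^-$ be the set given by Lemma~\ref{lem:greedy} for $T\langle V^-\rangle$ and $a$. Let $W^+$ be the set given by the dual of that lemma for $T\langle V^+\rangle$ and $b$. If $V^-$ or $V^+$ is empty, the corresponding set is taken to be empty.

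\begin{claim}\label{claim:hosts}
$|W^+|+|W^-|\geq |H|+j$.
\end{claim}

\begin{subproof}
If $p\geq 1$ and $q\geq 1$, then
$$|W^+|+|W^-|\geq \frac{p+1}{2}-b+\frac{q+1}{2}-a=n+j-a-b .$$
If $q=0$, then $p=2n-2+2j$ is even and positive, so $|W^+|\geq p/2+1-b=n+j-b$. Similarly, $|W^-|\geq n+j-a$ if $p=0$. In every case the claim follows from~\eqref{eq:ab}.
\end{subproof}

Since $H$ is $(|H|+j)$-unavoidable, it has an embedding $\phi$ in $T\langle W^+\cup W^-\rangle$.

Let $F$ consist of the nodes of $H$ mapped into $W^-$, together with the arborescence $K^+$ of every exposed out-limb $K$, joined to its foot. Then $F$ is a disjoint union of out-arborescences with at most $a$ non-root nodes, and $\phi$ maps its roots injectively into $W^-$. By the choice of $W^-$, we can extend $\phi$ so that all these arborescences $K^+$ are embedded in $V^-\setminus W^-$.

Dually, the arborescences $K^-$ of the exposed in-limbs can be embedded in $V^+\setminus W^+$. The two extensions use disjoint sets of vertices. By Corollary~\ref{cor:exposed}, $T$ contains $A$.
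\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Take a maximal path $P$ of the underlying tree that contains all branch-nodes. Its ends are two distinct leaves of $A$. Let $H$ be $P$ if $|P|$ is even, and $P$ minus one of its ends otherwise. Then $H$ is $|H|$-unavoidable by Theorem~\ref{thm:few}(i). No limb of $H$ contains a branch-node of $A$, so every limb has weight $1$. Theorem~\ref{thm:skeleton} with $j=0$ gives the result.
\end{proof}

Suppose that the branch-nodes of a tree do not lie on a path. The smallest subtree containing them then has at least three leaves and a node of degree at least $3$, and these are branch-nodes of the whole tree. A tree with at least four branch-nodes has at least six leaves, and hence at least ten nodes. Theorem~\ref{thm:path} thus gives the following.

\begin{corollary}\label{cor:small}
Conjecture~\ref{conj:sumner} holds for the trees with at most five leaves and for the trees of order at most $9$.
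\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:73}]
Let $k$ be the number of leaves of $A$. By Corollary~\ref{cor:small}, we may assume that $k\geq 6$ and $n\geq 10$.

For $r\in\{3,4,5\}$, apply Lemma~\ref{lem:core} with $t_r=\lfloor k/(r+1)\rfloor\geq 1$. As $t_r+1>k/(r+1)$, we get a subtree $H_r$ with at most $n-k$ nodes and at most $r$ leaves, whose limbs have weight at most $t_r$. By Theorems~\ref{thm:few}(ii) and~\ref{thm:DH}(ii), $H_r$ is $(|H_r|+g_r)$-unavoidable, where
$$g_3=2\qquad\text{and}\qquad g_r=\left\lceil\frac{n-k+3r}{2}\right\rceil-2\quad\text{for } r\in\{4,5\}.$$
Note that $2g_4\leq n-k+9$ and $2g_5\leq n-k+12$. Applying Theorem~\ref{thm:skeleton} to $H_r$ with $j=\max\{t_r-1,g_r\}$, for $r=3,4,5$ in turn, yields
\begin{align}
\unvd(A)&\leq 2n+\max\{k/2-4,\ 2\},\label{eq:r3}\\
\unvd(A)&\leq 2n+\max\{2k/5-4,\ n-k+7\},\label{eq:r4}\\
\unvd(A)&\leq 2n+\max\{k/3-4,\ n-k+10\}.\label{eq:r5}
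\end{align}
Use~\eqref{eq:r3} if $k\leq \frac23n+8$, use~\eqref{eq:r4} if $\frac23 n+8<k\leq\frac56 n+10$, and use~\eqref{eq:r5} if $k>\frac56n+10$. In each case both terms of the maximum are at most $n/3$.
\end{proof}

We can now justify the comparison with~\eqref{eq:AL}. For $3\leq n\leq 9$, Corollary~\ref{cor:small} gives the bound $2n-2$. For $10\leq n\leq 13$, Corollary~\ref{cor:small} and~\eqref{eq:r3} give $2n+2$. Both are smaller than~\eqref{eq:AL} in these ranges. For $n\geq 14$, we have $\frac73n<\frac{18n-23}{7}$.

\section{Unavoidability of arbitrary trees}\label{sec:all}

The purpose of this section is to prove Theorem~\ref{thm:main}. In Lemma~\ref{lem:greedy}, each vertex of $W$ costs two vertices of the tournament. This is why Theorem~\ref{thm:skeleton} needs $H$ to be nearly $|H|$-unavoidable. We shall lower the cost to $\frac43$. Since $\frac43\cdot\frac32=2$, Theorem~\ref{thm:DH}(ii) will then suffice to embed $H$.

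\subsection{Toolbox}

The weights in the next proof are a capacitated version of the optimal strategy of the tournament game, studied by Fisher and Ryan~\cite{FR}. Fan, Lu and Chen~\cite{FLC} recently used a related random rounding of fractional absorbing sets, applied to the vertices of small out-degree, in their work on Burr's conjecture.

\begin{lemma}\label{lem:sample}
Let $d\geq 0$ be an integer and let $T$ be a tournament of order $q\geq 0$. There is a set $W$ of at least $\frac34(q-2d+1)-18$ vertices, each of which has at least $d$ out-neighbours outside $W$.
\end{lemma}

\begin{proof}
Set $x=q-2d+1$. If $x\leq 24$, take $W=\emptyset$. So assume that $x>24$, and set
$$U=q-\tfrac34x=2d-1+\tfrac14x .$$
Then $0<U<q$. Let $\Pi$ be the polytope of functions $u\colon V(T)\to[0,1]$ whose values sum to $U$. For a function $f$ on $V(T)$ and a set $X$ of vertices, write $f(X)=\sum_{v\in X}f(v)$.

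\begin{claim}\label{claim:weights}
There is $u\in\Pi$ such that $u(N^+(v))\geq d-1+\frac18x$ for every vertex $v$ with $u(v)<1$.
\end{claim}

\begin{subproof}
For $u,u'\in\Pi$, define
$$s_u(v)=u(N^+(v))-u(N^-(v))\qquad\text{and}\qquad B(u',u)=\sum_{v}u'(v)s_u(v).$$
The form $B$ is bilinear, and $B(u',u)=-B(u,u')$. By the minimax theorem, the symmetric zero-sum game on $\Pi$ with payoff $B$ has value $0$. So there is $u\in\Pi$ such that $B(u',u)\geq 0$ for all $u'\in\Pi$.

Since $B(u,u)=0$ and $U>0$, some vertex $z$ has $u(z)>0$ and $s_u(z)\geq 0$. Let $v$ be a vertex with $u(v)<1$, and suppose that $s_u(v)<0$. Then $v\neq z$. Moving a small amount $\delta>0$ of weight from $z$ to $v$ gives $u'\in\Pi$ with $B(u',u)=\delta\,(s_u(v)-s_u(z))<0$, a contradiction.

Hence $s_u(v)\geq 0$. As $u(N^+(v))+u(N^-(v))=U-u(v)\geq U-1$, we get $u(N^+(v))\geq (U-1)/2=d-1+\frac18x$.
\end{subproof}

Let $w=1-u$, so that $w(V(T))=\frac34x$. Form a random set $R$ by including each vertex $v$ independently with probability $w(v)$, and let $X_v=|N^+(v)\setminus R|$. The variable $X_v$ is independent of the event $v\in R$. Its mean is $u(N^+(v))$, and its variance is at most $w(N^+(v))$.

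If $w(v)>0$, then Claim~\ref{claim:weights} and Chebyshev's inequality give
$$\Pr(X_v\leq d-1)\leq \frac{64}{x^2}\,w(N^+(v)).$$
Each pair of vertices carries one arc, so $\sum_v w(v)\,w(N^+(v))\leq\frac12\, w(V(T))^2$. The expected number of vertices $v\in R$ with $X_v\leq d-1$ is therefore at most
$$\frac{64}{x^2}\cdot\frac12\left(\frac{3x}{4}\right)^2=18 .$$
Consequently, for some outcome, the set $W=\{v\in R\mid X_v\geq d\}$ has at least $\frac34x-18$ vertices. Each of them has at least $d$ out-neighbours outside $R$, and hence outside $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $k=2$, then $A$ is a path and Theorem~\ref{thm:path} applies. Assume that $k\geq 3$, and set
$$s=\left\lceil\sqrt{k/2}\,\right\rceil\qquad\text{and}\qquad j=s-2 .$$
Then $2\leq s\leq k$. By Lemma~\ref{lem:core} with $t=s-1$, there is a subtree $H$ with $k_H\leq k/s$ leaves whose limbs all have weight at most $j+1$. Write $a=a(H)$ and $b=b(H)$. We shall show that $A$ is $m$-unavoidable for
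$$m=2n+4j+2k_H+44 .$$

Let $T$ be a tournament of order $m$. Since $m\geq 2n-2+2j$, we may partition it as in~\eqref{eq:split}. Apply Lemma~\ref{lem:sample} to $T\langle V^-\rangle$ with $d=a+j$, and its dual to $T\langle V^+\rangle$ with $d=b+j$. We obtain sets $W^-\subseteq V^-$ and $W^+\subseteq V^+$ such that
\begin{itemize}
\item every vertex of $W^-$ has at least $a+j$ out-neighbours in $V^-\setminus W^-$;
\item every vertex of $W^+$ has at least $b+j$ in-neighbours in $V^+\setminus W^+$.
\end{itemize}
By the size bound in Lemma~\ref{lem:sample} and by~\eqref{eq:ab},
\begin{align*}
|W^+|+|W^-|&\geq \tfrac34\big(m-2(a+b)-4j+2\big)-36\\
&\geq \tfrac34\big(2|H|+2k_H+46\big)-36\\
&=\tfrac32\big(|H|+k_H\big)-\tfrac32\\
&\geq\left\lceil\tfrac32\big(|H|+k_H\big)-2\right\rceil .
\end{align*}
So, by Theorem~\ref{thm:DH}(ii), $H$ has an embedding $\phi$ in $T\langle W^+\cup W^-\rangle$.

We now treat the exposed out-limbs $K$ one after another, embedding each $K^+$ in $V^-\setminus W^-$. When we reach $K$, at most $a-|K^+|$ vertices of $V^-\setminus W^-$ have been used. The foot of $K$ is mapped into $W^-$, so its image still has at least $|K^+|+j$ unused out-neighbours in $V^-\setminus W^-$. By Lemma~\ref{lem:count}, $\ell(K^+)\leq j+1$. Hence Theorem~\ref{thm:DH}(i) embeds $K^+$ in these out-neighbours, and the arc from the foot to the root of $K$ is preserved.

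Dually, the arborescences $K^-$ of the exposed in-limbs can be embedded in $V^+\setminus W^+$. By Corollary~\ref{cor:exposed}, $T$ contains $A$.

It remains to bound $m$. Put $\rho=\sqrt{k/2}$, so that $0\leq s-\rho<1$. Since $s\geq 2$,
$$m\leq 2n+4s+\frac{2k}{s}+36=2n+8\rho+\frac{4(s-\rho)^2}{s}+36\leq 2n+\sqrt{32k}+38 .$$
The second assertion of the theorem follows because $k\leq n$. \qed

\section{Conclusion and further research}

\subsection{Towards Conjecture~\ref{conj:sumner}}

We have not proved Conjecture~\ref{conj:sumner} for all $n$. What we have shown is that it fails by at most $\min\{n/3+2,\ \sqrt{32k}+40\}$ vertices, and that a counterexample must have at least four branch-nodes, not all on one path.

In Theorem~\ref{thm:skeleton}, the $2j$ additional vertices serve two purposes. They give $j$ spare vertices for embedding $H$, and they give the foot of the last limb $j$ spare neighbours in Lemma~\ref{lem:safe}. These two needs pull in opposite directions, because making the limbs lighter creates more leaves in $H$. To reach $2n-2$ along these lines, one would have to control where a few prescribed nodes of $H$ are mapped, so that some leaves of $A$ can be embedded last and play the role of the spare vertices.

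\subsection{Trees with few leaves}

Any improvement for trees with few leaves transfers to all trees through Theorem~\ref{thm:skeleton} and Lemma~\ref{lem:core}. Suppose that every oriented tree $H$ with at most $r$ leaves is $(|H|+g)$-unavoidable. The argument used for Theorem~\ref{thm:73} then shows that every oriented tree $A$ of order $n$ with $k\geq r+1\geq 3$ leaves satisfies
$$\unvd(A)\leq 2n-2+2\max\left\{g,\ \left\lfloor\frac{k}{r+1}\right\rfloor-1\right\}.$$
So proving the conjecture of Havet and Thomass\'e for trees with at most seven leaves would already replace $\frac73 n$ by $\frac94 n+O(1)$, with a small additive constant.

\end{document}
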